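# Automorphisms of the complexes of the tame and Cremona groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a field $k$ of characteristic zero, let $\mathcal C_n(k)$ be the Lamy–Przytycki complex of the tame automorphism group of $k^n$. We show that $\operatorname{Aut}(\mathcal C_n(k))\cong \operatorname{Tame}(k^n)\rtimes\operatorname{Aut}(k)$ for all $n\geq3$. We prove the corresponding statements for the complex of partial bases of a polynomial ring, including the ring in infinitely many variables, and for Wright's complex of the plane Cremona group over any algebraically closed field.

## 1. Introduction

Let $k$ be a field, and let $\operatorname{Tame}(k^n)$ be the group of $k$-automorphisms of $k[x_1,\dots,x_n]$ generated by the affine and elementary ones. Lamy and Przytycki [LP] study this group through its action on a simplicial complex $\mathcal C_n(k)$ (Definition 2.1), which plays the part of the curve complex. We prove the analogue of Ivanov's theorem for it.

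**Theorem 1.1.** *Let $k,k'$ be fields of characteristic zero and let $3\le n,m<\infty$. Every isomorphism $\mathcal C_n(k)\to\mathcal C_m(k')$ is induced by a unique ring isomorphism $k[x_1,\dots,x_n]\to k'[x_1,\dots,x_m]$. Consequently (i) $n=m$ and $k\cong k'$, and (ii) $\operatorname{Aut}(\mathcal C_n(k))\cong\operatorname{Tame}(k^n)\rtimes\operatorname{Aut}(k)$.*

We deduce this from a theorem about the complex of partial bases $\mathcal B_n(k)$, which records only which polynomials occur together in a coordinate system. When $n=\infty$ we allow all coordinate systems, with no tameness assumption.

**Theorem 1.2.** *Let $k,k'$ be fields of characteristic zero and let $3\le n,m\le\infty$. Every isomorphism $\mathcal B_n(k)\to\mathcal B_m(k')$ is induced by a unique isomorphism of the polynomial rings. The group $\operatorname{Aut}(\mathcal B_n(k))$ is $\operatorname{Tame}(k^n)\rtimes\operatorname{Aut}(k)$ for finite $n$, and is the group of all ring automorphisms of $k[x_1,x_2,\dots]$ for $n=\infty$.*

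The proof attaches a candidate isomorphism to each coordinate system and shows that it is unchanged by a flip of one coordinate. This scheme, with flips recognized from links, is used for sphere complexes by Hill–Kopreski–Rechkin–Shaji–Udall [HKRSU, §3]; see also Bavard–Dowdall–Rafi [BDR]. The main work here is to construct the candidate, which means recovering addition and multiplication from the complex.

Our last result concerns the complex $\mathcal W(k)$ that Wright [Wr] associated to the plane Cremona group (Definition 5.1).

**Theorem 1.3.** *Let $k,k'$ be algebraically closed fields of any characteristic. Every isomorphism $\mathcal W(k)\to\mathcal W(k')$ is induced by a unique field isomorphism $k(x,y)\to k'(x,y)$. Consequently $\operatorname{Aut}(\mathcal W(k))\cong\operatorname{Bir}(\mathbb P^2_k)\rtimes\operatorname{Aut}(k)$.*

### 1.1. Motivation

Ivanov [Iv] proved that, in genus at least two, the automorphisms of the curve complex come from homeomorphisms of the surface. For free groups there are parallel theorems on the spine of Outer space [BV], the free splitting graph [AS] and the free factor complex [BB]. Each says that a complex built to study a group has only the evident symmetries.

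The same kind of complex has been sought for polynomial and birational transformations. Wright showed that $\mathcal W(k)$ is simply connected, and so wrote the Cremona group as an amalgam of three subgroups. Minasyan and Osin [MO] asked whether it is hyperbolic, and Lonjou [Lo] showed that it is not. In contrast, $\mathcal C_3(k)$ is contractible and hyperbolic in characteristic zero [LP]. These results leave open whether Ivanov's theorem carries over. We have not seen that question stated in print, and we know of no earlier determination of either automorphism group.

The closest results concern abstract groups. Déserti [De] showed that automorphisms of $\operatorname{Bir}(\mathbb P^2_{\mathbb C})$ are inner up to field automorphisms. Kraft and Stampfli [KS] showed the same for the restriction to $\operatorname{Tame}(\mathbb C^n)$ of an automorphism of $\operatorname{Aut}(\mathbb C^n)$. These do not give our theorems, since a simplicial automorphism is not known in advance to normalize the group. For $n=2$, Theorem 1.1 is in fact false.

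### 1.2. Outline of the paper

Section 2 defines the complexes, describes links of edges, and proves a rigidity statement for linear maps of $k[x,y]$. We prove Theorem 1.2 in Section 3 and deduce Theorem 1.1 in Section 4. Section 5, which is independent of the others, treats Wright's complex. Section 6 discusses the excluded cases.

## 2. Preliminaries

Until Section 5, fields have characteristic zero. Let $R=k[x_1,\dots,x_n]$, where $2\le n\le\infty$. We write $f\equiv g$ if $f-g$ is constant. For nonconstant $f$, let $[f]$ be the corresponding point of the projective space of the vector space $R/k$.

For finite $n$, a **basis** is the image of $(x_1,\dots,x_n)$ under a tame automorphism. For $n=\infty$, a basis is any sequence that freely generates $R$ as a commutative $k$-algebra. In both cases the set of bases is closed under the moves

$$f_i\longmapsto af_i+p,\qquad a\in k^\times,\quad p\in k[f_j:j\ne i]. \tag{1}$$

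For finite $n$, any two bases are related by finitely many such moves.

**Definition 2.1.** The **complex of partial bases** $\mathcal B_n(k)$ has a simplex $\{[f_1],\dots,[f_r]\}$ whenever $f_1,\dots,f_r$ are distinct entries of a basis.

For finite $n$, the complex $\mathcal C_n(k)$ has

- **vertices of type $r$**, for $1\le r\le n$: the subspaces of $R/k$ spanned by $r$ distinct entries of a basis;
- **simplices**: the chains of such subspaces under inclusion.

The first complex is the polynomial version of the complex of partial bases of a free group [DP]. The second is the complex of [LP], where a vertex is written as an $r$-tuple of components modulo affine transformations. Every nonzero subspace of a vertex of $\mathcal C_n(k)$ is again a vertex. We usually omit the brackets when writing simplices of $\mathcal B_n(k)$.

Let $R'$ be a polynomial ring over $k'$. By an **embedding** of a $k$-subalgebra of $R$ into $R'$ we mean an injective ring homomorphism that carries $k$ onto $k'$. Every ring isomorphism $R\to R'$ is an embedding, since it preserves units. If it takes one basis to a basis, then it matches all bases and induces isomorphisms of the complexes. The ring automorphisms with this property form $\operatorname{Tame}(k^n)\rtimes\operatorname{Aut}(k)$ for finite $n$. For $n=\infty$, every ring automorphism has it.

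### 2.1. Flips and links

A **flip** is a move of the form $f_i\mapsto af_i+q(f_j)$, where $j\ne i$, $a\in k^\times$, and $q$ is a polynomial in one variable. The following is standard; compare Derksen's theorem in [vdE, §5.2].

**Lemma 2.2.** *Every move (1) is a finite composition of flips.*

*Proof.* By Gaussian elimination, flips with $\deg q\le1$ produce all affine changes of finitely many entries. In characteristic zero, $p$ is a constant plus a sum of terms $c\ell^d$, with $\ell$ a nonzero linear form in the entries other than $f_i$. To add $c\ell^d$ to $f_i$, change those entries linearly so that $\ell$ is one of them, flip $f_i$, and undo the linear change. ∎

**Lemma 2.3.** *Let $n\ge3$, and let $\{x,y\}$ and $\{x,h\}$ be edges of $\mathcal B_n(k)$. They have the same link if and only if $h=ay+q(x)$ for some $a\in k^\times$ and some polynomial $q$.*

*Proof.* If $h=ay+q(x)$, then $y$ and $h$ can be exchanged in any basis containing $x$, so the links agree.

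Conversely, suppose the links agree. Choose further entries $z_1,\dots,z_r$ of a basis containing $x,y$, with $r\geq1$, such that $h\in k[x,y,z_1,\dots,z_r]$. For each $t\in k^r$, the simplex $\{z_j+t_jy\}_{j\le r}$ lies in the link of $\{x,y\}$. Hence

$$x,\ h,\ z_1+t_1y,\ \dots,\ z_r+t_ry$$

are distinct entries of a basis. Their differentials are therefore independent modulo every maximal ideal of $R$. So their Jacobian determinant with respect to $x,y,z_1,\dots,z_r$ is a unit:

$$\partial_yh-\sum_jt_j\,\partial_{z_j}h\in k^\times\qquad\text{for all }t\in k^r.$$

It follows that $\partial_yh\in k^\times$ and that each $\partial_{z_j}h$ is constant. These constants are zero, since otherwise the expression would vanish for some $t$. Thus $h=ay+q(x)$. ∎

For an edge $\{x,y\}$, define the sets of vertices

$$F(x,y)=\{[y+q(x)]:q\in k[t]\},\qquad L(x,y)=\{[ax+by]:(a,b)\ne(0,0)\}.$$

We call $L(x,y)$ the **line** through $x$ and $y$. It consists of $[x]$, $[y]$ and $F(x,y)\cap F(y,x)$. The **flip class** of $\{x,y\}$ is the set of edges obtained from it by repeatedly flipping one of the two entries against the other. Lemma 2.3 gives the following.

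**Corollary 2.4.** *For $n\ge3$, an isomorphism $\mathcal B_n(k)\to\mathcal B_n(k')$ carries $F(x,y)$, $L(x,y)$ and the flip class of $\{x,y\}$ onto the corresponding objects of the image edge.* ∎

Let $\mathcal E$ be the flip class of $\{x,y\}$. Call $f$ an **$\mathcal E$-coordinate** if $[f]$ is a vertex of an edge in $\mathcal E$. We will use four observations.

1. Every edge in $\mathcal E$ generates $k[x,y]$, and these edges form a connected graph.
2. Any two independent linear forms $\ell,m$ in $x,y$ form an edge in $\mathcal E$.
3. The $\mathcal E$-coordinates generate $k[x,y]/k$ as an additive group, because $c\ell^d=(m+c\ell^d)-m$.
4. If $\{x,y,z\}$ is a triangle, $\{f,g\}\in\mathcal E$ and $p\in k[x,y]$, then $\{f,g,z+p\}$ is a triangle.

### 2.2. Rigidity in two variables

Put $A=k[x,y]$.

**Lemma 2.5.** *Let $\sigma_1,\sigma_2:A\to R'$ be embeddings. Suppose $[\sigma_1f]=[\sigma_2f]$ for all nonzero linear forms $f$, for $f=y+x^2$, and for $f=x+y^2$. Then $\sigma_1=\sigma_2$.*

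*Proof.* The elements $u=\sigma_1x$ and $v=\sigma_1y$ are algebraically independent over $k'$. Write $\sigma_2x=cu+b$ and $\sigma_2y=c'v+b'$. Taking $f=x+y$ gives $c=c'$, and taking $f=x+ty$ then shows that $\sigma_1=\sigma_2$ on $k$. Taking $f=y+x^2$ gives

$$[cv+c^2u^2+2bcu]=[v+u^2],$$

so $c=1$ and $b=0$. Symmetrically, $b'=0$. ∎

The next proposition recovers multiplication. In its statement and proof, polynomials and subalgebras are identified with their images in $A/k$.

**Proposition 2.6.** *Let $\Lambda:A/k\to A/k$ be an injective $k$-linear map that fixes every linear form. Suppose that*

$$\Lambda(k[f])\subseteq k[\Lambda f]$$

*whenever $f=m+t\ell^j$, with $\ell,m$ independent linear forms, $t\in k$ and $j\ge1$. Then $\Lambda=c^{-1}\alpha$ for some $c\in k^\times$ and some $k$-algebra automorphism $\alpha$ of $A$.*

*Proof.* We first determine $\Lambda$ in degree two. For $\ell=rx+sy\neq0$, the hypothesis gives

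$$\Lambda(\ell^2)=\sum_{e\ge1}c_e(\ell)\,\ell^e.$$

By linearity, the coefficients of $x^e$ and $y^e$ in $\Lambda(\ell^2)$ are quadratic forms $G_e,H_e$ in $r,s$. They equal $c_e(\ell)r^e$ and $c_e(\ell)s^e$, so $s^eG_e=r^eH_e$ as polynomials. Thus $r^e$ divides $G_e$. On the set $r\ne0$, then, $c_e$ vanishes for $e>2$, is constant for $e=2$, and is linear for $e=1$. We obtain

$$\Lambda(\ell^2)=c\ell^2+2b(\ell)\ell$$

with $c\in k$ and $b$ a linear functional. Both sides are polynomial in $r,s$, so this holds for all $\ell$. Since $\Lambda$ is injective and fixes linear forms, $c\ne0$.

Let $\alpha$ be the automorphism with $\alpha(\ell)=c\ell+b(\ell)$ for linear forms $\ell$. Then $c^{-1}\alpha$ agrees with $\Lambda$ in degrees at most two. The map $c\,\alpha^{-1}\Lambda$ satisfies the hypotheses of the proposition. We may therefore assume that $N=\Lambda-\mathrm{id}$ vanishes in degrees at most two, and we must prove $N=0$.

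Suppose that $N$ vanishes in degrees at most $j$, where $j\ge2$. Fix independent linear forms $\ell,m$ and put $f=m+t\ell^j$. Then $\Lambda f=f$, so $N(f^2)\in k[f]$. We have

$$N(f^2)=tP+t^2Q,\qquad P=2N(\ell^jm),\quad Q=N(\ell^{2j}).$$

In the coordinates $\ell,m$, the derivation $\partial_\ell-jt\ell^{j-1}\partial_m$ kills $k[f]$. It therefore kills $tP+t^2Q$ for every $t\in k$. Comparing powers of $t$ gives

$$\partial_\ell P=0,\qquad \partial_\ell Q=j\ell^{j-1}\partial_mP,\qquad \partial_mQ=0.$$

Applying $\partial_m$ to the middle equation gives $\partial_m^2P=0$. Hence $P$ is a scalar multiple of $m$.

So for fixed $\ell\neq0$, the linear map $m\mapsto N(\ell^jm)$ has every linear form outside $k\ell$ as an eigenvector. It is therefore a scalar:

$$N(\ell^jm)=a(\ell)\,m\qquad\text{for all linear forms }m.$$

This identity shows that $a$ is a polynomial function of $\ell$. Taking $m=\ell$ gives $N(\ell^{j+1})=a(\ell)\ell$. In the last equation replace $\ell$ by $\ell+sm$, with $m$ independent of $\ell$, and compare coefficients of $s$:

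$$(j+1)a(\ell)\,m\in a(\ell)\,m+k\ell.$$

Thus $ja(\ell)=0$, so $a=0$ and $N$ vanishes in degree $j+1$. Induction finishes the proof. ∎

## 3. A proof of Theorem 1.2

Fix an isomorphism $\Phi:\mathcal B_n(k)\to\mathcal B_m(k')$ with $n,m\ge3$, and let $R'$ be the target polynomial ring. Comparing dimensions gives $m=n$.

### 3.1. The embedding attached to an edge

**Proposition 3.1.** *Let $\mathcal E$ be the flip class of an edge $\{x,y\}$. There is a unique embedding $\sigma_{xy}:k[x,y]\to R'$ such that $\Phi[f]=[\sigma_{xy}f]$ for every $\mathcal E$-coordinate $f$. Moreover, for every triangle $\{x,y,z\}$ there is $z'\in R'$ with*

$$\Phi[z+p]=[z'+\sigma_{xy}p]\qquad\text{for all }p\in k[x,y]. \tag{2}$$

*Proof.* Uniqueness follows from Lemma 2.5. Since $n\geq3$, the edge lies in a triangle. Fix any triangle $\{x,y,z\}$ and representatives $x',y',z'$ of the image vertices. Put $A=k[x,y]$ and $A'=k'[x',y']$. By Corollary 2.4, for each $\mathcal E$-coordinate $f$ the vertex $\Phi[f]$ has a representative $f'\in A'$.

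*Step 1: a map $\Lambda:A/k\to A'/k'$.* Suppose that $\Phi[z+p]=[z'+p']$ with $p\in A$ and $p'\in A'$. This holds for $p=p'=0$. If $f$ is an $\mathcal E$-coordinate, then $\Phi$ carries $L(z+p,f)$ onto $L(z'+p',f')$ and sends $[f]$ to $[f']$. It therefore carries

$$\{[z+p+tf]:t\in k\}\quad\text{onto}\quad\{[z'+p'+t'f']:t'\in k'\}.$$

The $\mathcal E$-coordinates generate $A/k$, so by induction every $p\in A$ has such a $p'$. It is unique up to a constant. Setting $\Lambda p=p'$ defines an injective map with $\Lambda0=0$ and

$$\Lambda(p+kf)=\Lambda p+k'f'. \tag{3}$$

In particular $\Phi[f]=[\Lambda f]$ for every $\mathcal E$-coordinate $f$.

*Step 2: $\Lambda$ is additive.* Put $\delta(p,f)=\Lambda(p+f)-\Lambda p$, which lies in $k'f'$ by (3). For $\mathcal E$-coordinates $f,g$ we have

$$\delta(p,f)+\delta(p+f,g)=\delta(p,g)+\delta(p+g,f).$$

If $[f]\ne[g]$, then $f',g'$ are independent in $A'/k'$, and so $\delta(p+g,f)=\delta(p,f)$. If $[f]=[g]$, choose an edge $\{f,u\}\in\mathcal E$ and write $g=(g+u)+(-u)$. Both summands are $\mathcal E$-coordinates whose classes differ from $[f]$, so the same equality holds.

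Hence $\delta(p,f)$ does not depend on $p$, and $\Lambda(p+f)=\Lambda p+\Lambda f$. Since such $f$ generate $A/k$, the map $\Lambda$ is additive.

*Step 3: $\Lambda$ is semilinear.* By (3) and Step 2, each $\mathcal E$-coordinate $f$ determines an additive bijection $\iota_f:k\to k'$ with $\Lambda(tf)=\iota_f(t)\Lambda f$. If $f,g$ represent the two vertices of an edge in $\mathcal E$, then expanding $\Lambda(t(f+g))$ gives $\iota_f=\iota_{f+g}=\iota_g$. By connectedness, all the $\iota_f$ equal a single map $\iota$.

For $t\ne0$, the polynomial $tf$ is also an $\mathcal E$-coordinate, so $\Lambda(stf)=\iota(s)\iota(t)\Lambda f$. Thus $\iota$ is a field isomorphism and $\Lambda$ is $\iota$-semilinear.

*Step 4: $\Lambda(k[f])\subseteq k'[\Lambda f]$ for every $\mathcal E$-coordinate $f$.* Choose $\{f,g\}\in\mathcal E$ and let $p\in k[f]$. For each $t\in k$, the polynomial $g+tp$ is an $\mathcal E$-coordinate whose class lies in $F(f,g)$. By Corollary 2.4,

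$$[\Lambda g+\iota(t)\Lambda p]\in F(\Lambda f,\Lambda g).$$

Taking $t=1$ shows that $\Lambda p\equiv a\Lambda g+q(\Lambda f)$ for some $a\in k'$ and some polynomial $q$. Letting $t$ vary shows that $1+\iota(t)a$ never vanishes. So $a=0$.

*Step 5: conclusion.* Representatives of $\Lambda x$ and $\Lambda y$ freely generate $A'$. Let $\tau:A\to A'$ be the ring isomorphism that extends $\iota$ and sends $x,y$ to these representatives. By Steps 3 and 4, Proposition 2.6 applies to $\tau^{-1}\Lambda$. Hence $\Lambda=\iota(c)^{-1}\tau\alpha$ for some $c\in k^\times$ and some automorphism $\alpha$ of $A$.

The embedding $\sigma_{xy}=\tau\alpha$ induces $\Phi$ on $\mathcal E$-coordinates, and (2) holds once $z'$ is replaced by $\iota(c)z'$. By uniqueness, $\sigma_{xy}$ does not depend on the triangle chosen. ∎

Uniqueness also shows that $\sigma_{xy}$ depends only on the flip class of $\{x,y\}$.

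### 3.2. Constructing a ring isomorphism

**Lemma 3.2.** *If $\{x,y,z\}$ is a triangle, then $\sigma_{xy}$ and $\sigma_{xz}$ agree on $k[x]$.*

*Proof.* Put $u=\sigma_{xy}x$. Both embeddings send $x$ to a representative of $\Phi[x]$, so both send $k[x]$ onto $k'[u]$. For $p\in k[x]$, the edge $\{x,z+p\}$ is in the flip class of $\{x,z\}$. With (2), this gives

$$[\sigma_{xz}z+\sigma_{xz}p]=[z'+\sigma_{xy}p].$$

Taking $p=0$ gives $\sigma_{xz}z\equiv\lambda z'$ for some $\lambda\ne0$. Since $z'\notin k'[u]$, the factor of proportionality is $\lambda$ for every $p$. Therefore

$$\sigma_{xz}p\equiv\lambda\,\sigma_{xy}p\qquad\text{for all }p\in k[x].$$

For $p=x$ this says $\sigma_{xz}x=\lambda u+b$ with $b\in k'$. For $p=x^2$ it says $\lambda^2u^2+2\lambda bu\equiv\lambda u^2$, so $\lambda=1$ and $b=0$. Finally, $p=tx$ shows that the embeddings agree on $k$. ∎

Let $\mathbf f=(f_i)$ be a basis. By Lemma 3.2 there is a unique ring homomorphism $\sigma_{\mathbf f}:R\to R'$ that restricts to $\sigma_{f_if_j}$ on $k[f_i,f_j]$ for all $i\ne j$. It satisfies $[\sigma_{\mathbf f}f_i]=\Phi[f_i]$. Any finitely many of these vertices span a simplex, so the elements $\sigma_{\mathbf f}f_i$ are algebraically independent. Thus $\sigma_{\mathbf f}$ is an embedding.

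**Lemma 3.3.** *If bases $\mathbf f$ and $\mathbf g$ differ by a move (1), then $\sigma_{\mathbf f}=\sigma_{\mathbf g}$.*

*Proof.* By Lemma 2.2 it suffices to treat a flip. After reindexing, $g_1=af_1+q(f_2)$ and $g_i=f_i$ for $i\ge2$. The edges $\{f_1,f_2\}$ and $\{g_1,g_2\}$ have the same flip class, so the two embeddings agree on $k[f_1,f_2]$. For $i\ge3$, both restrict to $\sigma_{f_2f_i}$ on $k[f_2,f_i]$. These subalgebras generate $R$. ∎

*Proof of Theorem 1.2.* Let $\sigma=\sigma_{\mathbf x}$, where $\mathbf x=(x_i)$ is the standard basis.

Suppose $n$ is finite. By Lemma 3.3, $\sigma=\sigma_{\mathbf f}$ for every basis $\mathbf f$, so $\sigma$ induces $\Phi$ on every vertex. The vertices $[\sigma x_1],\dots,[\sigma x_n]$ span a simplex, so $(\sigma x_i)$ is a basis of $R'$. Hence $\sigma$ is a ring isomorphism that takes bases to bases.

Suppose $n=\infty$, and let $[f]$ be any vertex. Choose $r$ with $f\in k[x_1,\dots,x_r]$, and put $z=x_{r+1}$. Shifting the later variables gives an isomorphism from $R$ to $R_0=k[x_i:i\ne r+1]$ that fixes $f$. So $f$ belongs to a free generating sequence of $R_0$. Adjoining $z$ shows that $\{f,z\}$ is an edge.

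For $t\in k$, replacing $z$ by $z+tf$ in $\mathbf x$ is a move (1). Lemma 3.3 gives

$$\Phi[z+tf]=[\sigma z+\sigma(t)\sigma f].$$

The line $\Phi(L(z,f))$ contains all these points, so it is the projective line spanned by $\sigma z$ and $\sigma f$. Its only remaining point is $[\sigma f]$, and the only remaining point of $L(z,f)$ is $[f]$. Thus $\Phi[f]=[\sigma f]$. Since $\Phi$ is surjective, the image of $\sigma$ contains $k'$ and a representative of every vertex. So $\sigma$ is an isomorphism.

In both cases, uniqueness follows from Lemma 2.5 applied to each $k[x_i,x_j]$. The automorphism groups are then as described in Section 2. ∎

## 4. Rigidity of the Lamy–Przytycki complex

**Lemma 4.1.** *For $3\le n<\infty$, every isomorphism $\Phi:\mathcal C_n(k)\to\mathcal C_n(k')$ preserves the types of vertices.*

*Proof.* Each maximal simplex has one vertex of each type, so $\Phi$ induces a permutation of the types on it. Two maximal simplices with a common codimension-one face give the same permutation. The complete flags in one vertex of type $n$ are connected through such faces. Also, the spans of two bases that differ by a move (1) share a vertex of type $n-1$. It follows that all maximal simplices give the same permutation $\pi$.

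Consider the link of a simplex that omits exactly the types $i<j$. If $j\ge i+2$, this link is a complete bipartite graph. If $j=i+1$, it is not: it has at least two vertices of each type, and two distinct $i$-dimensional subspaces lie in at most one subspace of dimension $i+1$. So $\pi$ preserves the relation of being consecutive. It is therefore the identity or $i\mapsto n+1-i$.

In the target complex, consider the vertices

$$U=\langle x_3,\dots,x_n\rangle,\qquad V=U+\langle x_1,x_2\rangle,\qquad V'=U+\langle x_1+x_3^2,\ x_2+x_3^3\rangle.$$

Since $V\cap V'=U$, the vertices $V,V'$ have no common neighbour in the link of a complete flag of $U$. If $\pi$ reversed the types, this link would be the image of the link of a simplex with types $3,\dots,n$. That link is the incidence graph of a projective plane, in which any two vertices of the same type have a common neighbour. So $\pi$ is the identity. ∎

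*Proof of Theorem 1.1.* Comparing dimensions gives $n=m$. By Lemma 4.1, an isomorphism $\Phi$ preserves dimensions and inclusions of subspaces.

The vertices of type 1 are the vertices of $\mathcal B_n(k)$. A set of $r$ of them spans a simplex of $\mathcal B_n(k)$ exactly when it lies in a vertex of type $r$ and in no vertex of smaller type. So $\Phi$ restricts to an isomorphism $\mathcal B_n(k)\to\mathcal B_n(k')$. By Theorem 1.2, this restriction is induced by a unique ring isomorphism $\sigma$, which takes bases to bases. A subspace is determined by its points, so $\sigma$ induces $\Phi$. Statements (i) and (ii) follow. ∎

## 5. Rigidity of Wright's complex

In this section $k$ is algebraically closed, of any characteristic, and $K=k(x,y)$.

A **ruling** is a subfield $k(f)$ such that $K=k(f,g)$ for some $g$. A **plane** is a copy of $\mathbb P^2$ together with a $k$-isomorphism of its function field with $K$, taken up to isomorphism. A **quadric** is defined in the same way using $\mathbb P^1\times\mathbb P^1$. It is determined by the two rulings given by its projections.

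The pencil of lines through a point $p$ of a plane $S$ defines a ruling $\rho_p$. We write $P(S)$ for the set of these rulings, and identify it with $S(k)$.

**Definition 5.1** ([Wr]). The vertices of $\mathcal W(k)$ are the planes, quadrics and rulings. For each plane $S$ and distinct points $p,q\in S$, there is a triangle with vertices $S$, $\rho_p$, and the quadric with rulings $\rho_p,\rho_q$. The edges are those of these triangles.

The quadric here is obtained from $S$ by blowing up $p,q$ and contracting the line through them.

The field $k$ consists of the elements of $K$ that are $d$-th powers for every $d$. So every field isomorphism $K\to k'(x,y)$ carries $k$ onto $k'$ and induces an isomorphism of complexes. In particular $\operatorname{Aut}(K)\cong\operatorname{Bir}(\mathbb P^2_k)\rtimes\operatorname{Aut}(k)$ acts on $\mathcal W(k)$.

### 5.1. Recognizing collinearity

**Lemma 5.2.** *Every isomorphism $\mathcal W(k)\to\mathcal W(k')$ preserves planes, quadrics and rulings.*

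*Proof.* An edge from a plane to a quadric lies in exactly two triangles, and every other edge lies in infinitely many. So the rulings are the vertices on no edge of the first kind. A quadric is adjacent to two rulings, and a plane to infinitely many. ∎

**Lemma 5.3.** *Two distinct planes have at most three common rulings. If $p,q,r$ are distinct points of a plane $S$, then the number of planes adjacent to all of $\rho_p,\rho_q,\rho_r$ is one if the points are collinear, and two otherwise.*

*Proof.* Embed the quadric $Q$ with rulings $\rho_p,\rho_q$ in $\mathbb P^3$ by the Segre embedding. The planes adjacent to both rulings are exactly the projections $S_a$ of $Q$ from points $a\in Q$. The points of $S_a$ correspond to the lines of $\mathbb P^3$ through $a$.

The two lines through $a$ that lie on $Q$ give $\rho_p$ and $\rho_q$. Any other line $\lambda$ gives the ruling defined by the pencil of hyperplane sections containing $\lambda$. This pencil has bidegree $(1,1)$ and no fixed component. So its ruling determines $\lambda$ and differs from $\rho_p,\rho_q$.

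It follows that the planes $S_a$ are distinct. For $a\neq b$, the only possible third common ruling of $S_a$ and $S_b$ is the one given by the line $ab$. This proves the first statement.

Now write $S=S_a$, and let $\lambda$ be the line corresponding to $r$. The planes adjacent to all three rulings correspond to the points of $\lambda\cap Q$. There is one such point if $\lambda$ lies in the tangent plane at $a$, and there are two otherwise. That tangent plane corresponds to the line $pq$ of $S$. ∎

For noncollinear $p,q,r$, write $S_{pqr}$ for the second plane in Lemma 5.3. It is the image of $S$ under the quadratic transformation with base points $p,q,r$. We call it a **flip** of $S$.

### 5.2. Passing across flips

**Lemma 5.4.** *If an automorphism $\Phi$ of $\mathcal W(k)$ fixes $P(S)$ pointwise, then it fixes $P(S_{pqr})$ pointwise for every flip $S_{pqr}$.*

*Proof.* By Lemmas 5.2 and 5.3, $\Phi$ fixes $S$ and each of its flips.

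Let $s\in S$ lie on none of the lines $pq,qr,rp$. The pencil of conics through $p,q,r,s$ defines a ruling $\rho$, different from $\rho_p,\rho_q$, that belongs to both $P(S_{pqr})$ and $P(S_{pqs})$. These two planes are distinct, since otherwise $S_{pqr}$ would share four rulings with $S$. By Lemma 5.3, their common rulings are exactly $\rho_p,\rho_q,\rho$. Hence $\Phi$ fixes $\rho$.

As $s$ varies, $\rho$ runs over all points of $S_{pqr}$ outside a union of three lines. By Lemma 5.3, $\Phi$ acts on $P(S_{pqr})$ as a collineation. It preserves every line other than those three, since such a line contains two fixed points. Every point is the intersection of two such lines, so every point is fixed. ∎

*Proof of Theorem 1.3.* Let $\Phi$ be an isomorphism and fix a plane $S$. By Lemmas 5.2 and 5.3, $\Phi$ restricts to a collineation $P(S)\to P(\Phi S)$. The fundamental theorem of projective geometry says that a collineation $\mathbb P^2(k)\to\mathbb P^2(k')$ comes from a semilinear isomorphism $k^3\to k'^3$. This gives a field isomorphism $K\to k'(x,y)$ that agrees with $\Phi$ on $P(S)$. Composing with its inverse, we may assume that $\Phi$ is an automorphism fixing $P(S)$ pointwise.

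By the Noether–Castelnuovo theorem, $\operatorname{Bir}(\mathbb P^2_k)$ is generated by $\operatorname{PGL}_3(k)$ and the standard quadratic involution. So any two planes are joined by finitely many flips. Every ruling belongs to some plane, and Lemma 5.4 now shows that $\Phi$ fixes all rulings. Planes and quadrics are determined by their rulings, so $\Phi$ is the identity.

For uniqueness, suppose an automorphism of $K$ acts trivially on $\mathcal W(k)$. It preserves $S$, so it is a semilinear projective transformation of $S$. It fixes every point of $S(k)$, so it is the identity. ∎

## 6. Low dimension and positive characteristic

The bound $n\ge3$ in Theorems 1.1 and 1.2 cannot be lowered.

**Proposition 6.1.** *For infinite $k$, the isomorphism types of $\mathcal C_2(k)$ and $\mathcal B_2(k)$ depend only on the cardinality of $k$.*

*Proof.* By the Jung–van der Kulk theorem [vdE, Chapter 5], the automorphism group of $k^2$ is the amalgam of the affine and triangular groups over their intersection. The complex $\mathcal C_2(k)$ is its Bass–Serre tree.

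The neighbours of a vertex of type 2 correspond to the points of $\mathbb P^1(k)$. The neighbours of $[x]$ correspond to the elements of $k[x]/(k+kx)$. So every vertex has valence $|k|$. The graph $\mathcal B_2(k)$ is obtained by joining the vertices of type 1 that are at distance two in this tree. ∎

Characteristic zero is used in Lemmas 2.2, 2.3, 2.5 and 3.2 and in Proposition 2.6. In characteristic two, Lemma 2.2 is false for $n\ge3$. Every composition of flips then has a Jacobian matrix with entries in $k[x_1^2,\dots,x_n^2]$, whereas $x_1\mapsto x_1+x_2x_3$ does not.

**Question 6.2.** Does Theorem 1.1 hold in positive characteristic?
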